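\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\reg{\mathrm{reg}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Whitney regularity and discriminant criteria in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the equivalence between Whitney regularity and Zariski's discriminant criterion from irreducible surfaces to reduced equidimensional germs with arbitrary singularities, along a submanifold of any codimension. We prove that regularity can be read from any transversal finite projection, generic or not. It is also equivalent to the smoothness of a single discriminant, that of a generic projection with one quadratic component. We deduce that topological triviality of the germ together with one generic quadric section implies Whitney's conditions. Examples show that the hypotheses are needed.
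\end{abstract}

\section{Introduction}

Zariski's method in equisingularity is to project a singular space onto a smooth one and to study the discriminant. For families of plane curves, smoothness of the discriminant is equivalent to Whitney's conditions. Brian\c con, Galligo and Granger \cite{BGG} extended this to complete intersection curves. The result we improve is due to Fern\'andez de Bobadilla, Snoussi and Spivakovsky \cite[Theorem 3.1]{FSS}: an irreducible surface germ with smooth one-dimensional singular locus is Whitney regular exactly when a generic linear projection to $\C^2$ has smooth discriminant locus. Other work on strata of codimension one includes \cite{St,Gr,SS} and \cite{BGR}, which treats flat families of reduced curves over a base of any dimension.

In higher codimension the known results are of two kinds. For hypersurfaces, Zariski's recursive discriminant condition implies Whitney's conditions. This was proved by Speder \cite{Sp} for generic projections and by Parusi\'nski and P\u aunescu \cite{PP} for transverse ones. The converse fails; see \cite[Section 4]{Pa2}. For arbitrary spaces there are exact criteria, but Teissier's \cite{Te} uses generic polar varieties of all dimensions, and that of L\^e and Teissier \cite{LT1} uses generic linear sections of all dimensions.

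We consider a reduced equidimensional germ $X$ and a smooth subgerm $Y$, with no restriction on the dimensions or on the singularities of $X$. Our first result (Theorem \ref{main}) is an exact discriminant criterion for \emph{every} transversal finite projection. It contains the theorem of \cite{FSS}. It also shows that $X$ is regular along $Y$ as soon as $Y$ lies on all its components and one transversal projection has a Whitney equisingular discriminant locus (Theorem \ref{classical}).

One would like more, namely a criterion asking only that one discriminant be \emph{smooth}, as for surfaces. With linear projections this is false already in dimension three (Example \ref{umbrella}). Our second result (Theorem \ref{quadric}) is that it holds in complete generality if one component of the projection is quadratic. It leads to a converse of the Thom--Mather theorem in which a single quadric section replaces the linear sections of \cite{LT1} (Theorem \ref{topological}).

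The proofs rest on Teissier's theorem and on the specialization of conormal spaces, as developed in \cite{Sa,LT2}. Our discriminants are the higher discriminants of Migliorini and Shende \cite{MS}. The use of a quadratic function was suggested by the fact that the generic Euclidean distance degree is the sum of all polar degrees \cite{DHOST}. Related ideas are Trotman's description of condition $(b)$ by tubular neighbourhoods \cite{Tr} and the numerical criterion of Gaffney and Kleiman for isolated complete intersections \cite{GK}.

\section{Equisingularity along a submanifold}

Throughout, $(X,0)\subset(\C^N,0)$ is a reduced germ of pure dimension $d$, and $Y\subset X$ is a smooth germ of dimension $k$, with $0<k<d$. Representatives are shrunk as needed, and $C,C'$ denote positive constants. We put $n=N-k$ and use coordinates $(t,z)\in\C^k\times\C^n$ with $Y=\{z=0\}$. Covectors are written $(\tau,\zeta)$, and $\omega=\tau\cdot dt+\zeta\cdot dz$ is the Liouville form.

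The conormal space $\Lambda_Z\subset T^*\C^N$ of a germ $Z$ is the closure of the conormal bundle of $Z_{\reg}$. It has pure dimension $N$, it is conic, and $\omega$ vanishes on it. Conversely, an irreducible closed analytic set with these properties is the conormal space of its projection.

\emph{Generic} means outside a set of measure zero. We use the following consequence of Sard's theorem.
\begin{itemize}
\item[$(*)$] Suppose that $q$ holomorphic equations on an analytic set $M$ depend affinely on a parameter, and that at every point of $M$ the resulting map from the parameter space to $\C^q$ is onto. Then for a generic parameter they cut out a set of dimension at most $\dim M-q$.
\end{itemize}

\begin{definition}
A reduced germ $Z$ is \textbf{Whitney regular along $Y$} if every irreducible component $Z'$ of $Z$ contains $Y$ and the pair $(Z'_{\reg}\setminus Y,Y)$ satisfies Whitney's conditions $(a)$ and $(b)$ at $0$.
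\end{definition}

The empty germ and $Y$ itself are regular. For an equidimensional germ containing $Y$, conditions $(a)$ and $(b)$ imply equimultiplicity along $Y$ \cite[Corollary 6.2]{Hi}. All components then contain $Y$, so the definition is the usual one.

\begin{lemma}\label{teissier}
$Z$ is Whitney regular along $Y$ if and only if, over a neighbourhood of $0$,
\begin{equation}\label{w}
|\tau|\le C\,|z|\,|\zeta|\qquad\text{on }\Lambda_Z .
\end{equation}
In that case every component of $Z$ is equimultiple along $Y$.
\end{lemma}

\begin{proof}
Inequality (\ref{w}) is Verdier's condition $(w)$. For equidimensional germs containing $Y$ the lemma is \cite[Theorem V.1.2]{Te}, together with \cite{Ve,Hi}. It remains to see that an irreducible $Z$ satisfying (\ref{w}) contains $Y$. The map $t$ is a submersion on $Z_{\reg}$, so $\dim Z\ge k$. Let $H\subset\C^{N+1}$ be a linear space of dimension $\dim Z+1$ containing $Y\times 0$. Then $(Z\times\C)\cup H$ contains $Y\times0$ and satisfies (\ref{w}). It is therefore equimultiple along $Y\times0$, and $Y\subset Z$.
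\end{proof}

The next lemma is the standard principle of Lagrangian specialization \cite{Sa,LT2}. We denote by $s$ the first coordinate of $\C\times T^*\C^N$.

\begin{lemma}\label{isotropy}
Let $L$ be an analytic subset of an open set of $\C\times T^*\C^N$, with no component in $\{s=0\}$, on which $\omega\wedge ds=0$. Then $\omega$ vanishes on every analytic subset $M$ of $L_0=L\cap\{s=0\}$. If moreover $\omega|_M$ is the pull-back of the Liouville form by a map $M\to T^*\C^e$ with finite fibres, then $\dim M\le e$.
\end{lemma}

\begin{proof}
We may assume $L$ and $M$ irreducible. Take a resolution $\sigma$ of $L$ such that $\sigma^{-1}(M)$ is a divisor, and a component $E$ of this divisor mapping onto $M$. Near a general point of $E$ we can write $s\circ\sigma=\rho^a$, where $\rho$ is a coordinate defining $E$. Then $\sigma^*\omega\wedge d\rho=0$, so $\sigma^*\omega$ vanishes on $E$ and $\omega$ vanishes on $M$. Finally, a map with finite fibres is generically an immersion, and isotropic submanifolds of $T^*\C^e$ have dimension at most $e$.
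\end{proof}

\begin{definition}
A finite holomorphic map $\pi:(X,0)\to(\C^d,0)$ is \textbf{transversal at $x$} if its local degree $\deg_x\pi$ equals the multiplicity $m(X,x)$. It is a \textbf{transversal projection} if this holds at $0$ and on a dense subset of $Y$.
\end{definition}

For linear $\pi$, transversality at $x$ means that $\ker\pi$ meets the tangent cone of $X$ at $x$ only at the origin \cite[\S 11]{Ch}. Equivalently, $|x'-x|\le C|\pi(x')-\pi(x)|$ for $x'\in X$ near $x$. Generic linear projections are thus transversal.

A transversal projection embeds $Y$ onto a smooth germ $T=\pi(Y)$. After re-embedding $X$, which does not affect regularity, we may assume that
$$z=(u,v)\in\C^{d-k}\times\C^{N-d},\qquad \pi(t,u,v)=(t,u),\qquad T=\{u=0\}.$$
Write $\zeta=(\xi,\eta)$ accordingly, and let $\pi_*\Lambda_X\subset T^*\C^d$ be the image of $\Lambda_X\cap\{\eta=0\}$ under the finite map that forgets $v$. It consists of the covectors that annihilate the image under $d\pi$ of some limit of tangent spaces of $X$, so it depends only on $\pi$.

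The components of $\Lambda_X\cap\{\eta=0\}$ have dimension at least $d$. By Lemma \ref{isotropy}, applied to $\C\times\Lambda_X$, they are isotropic of dimension exactly $d$. Hence $\pi_*\Lambda_X$ is the union of the zero section and of finitely many conormal spaces $\Lambda_D$, with $D\subsetneq\C^d$ irreducible.

\begin{definition}
These germs $D$ are the \textbf{discriminants} of $\pi$. The \textbf{discriminant locus} $\Delta$ is, as in \cite{FSS}, the image of the set where $\pi$ is not a local isomorphism. We write $\Delta^1$ for the union of its components of dimension $d-1$.
\end{definition}

Over a smooth point where $d\pi$ has corank $i$, the fibre of $\Lambda_X\cap\{\eta=0\}$ has dimension $i$. So the discriminants coming from $X_{\reg}$ are the closed images of the $(d-i)$-dimensional components of the corank $i$ locus, for $i\ge1$. In particular, the image of a hypersurface of critical points is a discriminant. If $\Sing X\subset Y$, this description gives all the discriminants not contained in $T$.

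\section{Whitney regularity is equivalent to the discriminant criterion in every dimension}

\begin{theorem}\label{main}
Let $\pi$ be any transversal projection. Then $X$ is Whitney regular along $Y$ if and only if $\pi^{-1}(T)=Y$ and every discriminant of $\pi$ is Whitney regular along $T$.

It is enough to test the discriminants not contained in $T$. If $\Sing X\subset Y$, the condition $\pi^{-1}(T)=Y$ may be replaced by the condition that $Y$ lies on every irreducible component of $X$.
\end{theorem}

By Lemma \ref{teissier}, the point is to pass from an inequality on $\Lambda_X\cap\{\eta=0\}$ to an inequality on all of $\Lambda_X$, although $\{\eta=0\}$ is not in general position.

\begin{proof}
We proceed in six steps.

\medskip
{\it Step 1: If $\pi^{-1}(T)=Y$, then $|v|\le C|u|$ on $X$.}

Let $m=\deg_0\pi$. The values of a coordinate $v_i$ on the fibre over $p\in\C^d$ are the roots of a polynomial $\Theta^m+\sum_j a_j(p)\Theta^{m-j}$ with holomorphic coefficients. Let $y\in Y$ be a point where $\pi$ is transversal. The fibre through $y$ is $\{y\}$, so all the roots are $O(|p-\pi(y)|)$ near $\pi(y)$. Hence $a_j$ has order at least $j$ at $\pi(y)$. By density this holds at every point of $T$. Thus $|a_j|\le C|u|^j$, and the roots are bounded by $C'|u|$.

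\medskip
{\it Step 2: The conditions are necessary.}

If $X$ is regular it is equimultiple, so for $y\in Y$
$$\deg_y\pi\ \ge\ m(X,y)=m(X,0)=\deg_0\pi=\sum_{\pi(x)=\pi(y)}\deg_x\pi .$$
Therefore $\pi^{-1}(T)=Y$. By (\ref{w}) and Step 1 we have $|\tau|\le C|u||\xi|$ on $\pi_*\Lambda_X$. By Lemma \ref{teissier}, every discriminant is regular along $T$.

\medskip
{\it Step 3: Specialization to the normal cone of $Y$.}

This step does not involve $\pi$. Put
$$\Psi(s,t,z;\tau,\zeta)=(t,sz;\,s^2\tau,s\zeta),$$
and let $\cL$ be the union of the components of $\Psi^{-1}(\Lambda_X)$ not contained in $\{s=0\}$. It has pure dimension $N+1$. Since $\Psi^*\omega=s^2\omega+s(\zeta\cdot z)\,ds$, Lemma \ref{isotropy} applies to $\cL$. The set $\cL$ is conic in $(\tau,\zeta)$ and stable under
\begin{equation}\label{action}
(s,t,z;\tau,\zeta)\mapsto(s/\mu,\,t,\,\mu z;\,\mu^2\tau,\,\mu\zeta),\qquad\mu\in\C^*.
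\end{equation}

\begin{lemma}\label{bad}
If $X$ is not Whitney regular along $Y$, there are $z_0\ne0$ and $\tau_0\ne0$ such that $\cL_0$ contains the points $P_1=(0,0,z_0;\tau_0,0)$ and $P_0=(0,0,0;\tau_0,0)$.
\end{lemma}

\begin{proof}
The set $\{z\neq0\}$ is dense in $\Lambda_X$. So the failure of (\ref{w}) gives points $(t_j,z_j;\tau_j,\zeta_j)\in\Lambda_X$ with $(t_j,z_j)\to0$, $z_j\ne0$, $|\tau_j|=1$ and $|z_j||\zeta_j|\to0$. Put $s_j=|z_j|$. The points $(s_j,t_j,z_j/s_j;\tau_j,s_j\zeta_j)$ lie in $\cL$, and a subsequence converges to a point $P_1$ as required. By (\ref{action}) and conicity, $(0,0,\mu z_0;\tau_0,0)\in\cL$ for all $\mu\neq0$. Letting $\mu\to0$ gives $P_0$.
\end{proof}

{\it Step 4: Vertical tangent hyperplanes persist under deformation.}

The following lemma takes the place of the Rolle-type lemma of \cite{FSS}.

\begin{lemma}\label{persist}
Let $L$ be as in Lemma \ref{isotropy}, of pure dimension $N+1$. Suppose that forgetting $v$ defines a map with finite fibres on $L_0\cap\{\eta=0\}$. Then every point of $L_0\cap\{\eta=0\}$ is a limit of points of $L\cap\{\eta=0\}$ with $s\ne0$.
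\end{lemma}

\begin{proof}
Every component of $L\cap\{\eta=0\}$ has dimension at least $N+1-(N-d)=d+1$. On $\{\eta=0\}$ the form $\omega$ is the pull-back of the Liouville form of $T^*\C^d$, so $L_0\cap\{\eta=0\}$ has dimension at most $d$ by Lemma \ref{isotropy}. Hence no component lies in $\{s=0\}$.
\end{proof}

{\it Step 5: The conditions are sufficient.}

Assume that $\pi^{-1}(T)=Y$ and that the discriminants not contained in $T$ are regular. Then
\begin{equation}\label{down}
|\tau|\le C|u||\xi|\qquad\text{on }\pi_*\Lambda_X\cap\{u\ne0\}.
\end{equation}
The inequality $|v|\le C|u|$ of Step 1 passes to $\cL$. The fibres considered in Lemma \ref{persist} are therefore compact analytic subsets of $\C^{N-d}$, hence finite.

Suppose that $X$ is not regular, and let $P_1$ be given by Lemma \ref{bad}. Since $z_0=(u_0,v_0)\ne0$, we have $u_0\ne0$. By Lemma \ref{persist}, $P_1$ is a limit of points $(s,t,u,v;\tau,\xi,0)\in\cL$ with $s\ne0$ and $u\ne0$. For such a point, $(t,su;s^2\tau,s\xi)$ lies in $\pi_*\Lambda_X$, and its base point tends to $0$. Applying (\ref{down}) and dividing by $|s|^2$ gives $|\tau|\le C|u||\xi|$. In the limit $\xi\to0$, so $\tau_0=0$, a contradiction.

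\medskip
{\it Step 6: The condition $\pi^{-1}(T)=Y$ follows from equimultiplicity of $\Delta^1$.}

For hypersurfaces this goes back to Zariski \cite{Za}.

\begin{lemma}\label{fibre}
If $Y$ lies on every irreducible component of $X$, and $\Delta^1$ is empty or equimultiple along $T$, then $\pi^{-1}(T)=Y$.
\end{lemma}

\begin{proof}
Let $\bar\pi$ be the composition of $\pi$ with the normalization of one component of $X$. It suffices to show that $\bar\pi$ has a single point over each $p\in T$. By purity of the branch locus, $\bar\pi$ is unramified outside $\Delta^1$. If $\Delta^1$ is empty, $\bar\pi$ is an isomorphism.

Otherwise let $g$ be a reduced equation of $\Delta^1$, of order $e$. Equimultiplicity means that $g\in(u)^e$. After a linear change of $u=(u',w)$, we may take $g$ to be a Weierstrass polynomial of degree $e$ in $w$. Then $|w|\le C|u'|$ on $\Delta^1$. Choose a small polydisc $V=V'\times\D$ such that $\Delta^1\cap V\subset V'\times\frac12\D$. The covering $\bar\pi$ is connected over $V\setminus\Delta^1$.

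Let $V''\subset V'$ be the open set over which $g$ has simple roots. Over $V''$, the space $V\setminus\Delta^1$ is a fibre bundle, with a section given by a constant $w\in\D\setminus\frac12\D$. Loops in this section are contractible in $V\setminus\Delta^1$. Moreover, the complement of a proper analytic subset of a manifold carries its whole fundamental group. Hence for $b\in V''$ the fundamental group of $(\{b\}\times\D)\setminus\Delta^1$ surjects onto that of $V\setminus\Delta^1$, and the covering is connected over this punctured disc.

Suppose that $\bar\pi$ has several points over $p=(t_0,0,0)$. Then $p$ has a polydisc neighbourhood $V_1'\times\D_1$ whose preimage is a disjoint union of several open sets, each mapping onto it. For $b\in V''$ close to $(t_0,0)$, all the roots of $g(b,\cdot)$ lie in $\D_1$. The covering is then connected over $(\{b\}\times\D_1)\setminus\Delta^1$ as well, a contradiction.
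\end{proof}

If $\Sing X\subset Y$, each component of $\Delta^1$ is either $T$ or a discriminant not contained in $T$. When these are regular, $\Delta^1$ is equimultiple along $T$ and Lemma \ref{fibre} applies. This proves the last assertion of Theorem \ref{main}.
\end{proof}

\begin{remark}
1) Suppose that $k=d-1$ and $\Sing X=Y$. A discriminant is then regular only if it equals $T$. So, for any transversal projection, $X$ is regular if and only if $Y$ lies on all its components and $\Delta$ is smooth. For $d=2$, $X$ irreducible and $\pi$ generic, this is \cite[Theorem 3.1]{FSS}.

2) Whitney's conditions can be eliminated from the criterion. Say that an irreducible germ $Z\supset Y$ satisfies the \emph{recursive criterion} if either $Z=Y$, or $Z$ has a transversal projection with $\pi^{-1}(T)=Y$ whose discriminants contain $T$ and satisfy the recursive criterion along $T$. By induction on the dimension, this is equivalent to Whitney regularity, and any transversal projection may be chosen at each stage.
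\end{remark}

We now turn to the discriminant locus itself. Stratifications are taken to be complex analytic, with connected strata.

\begin{theorem}\label{classical}
Suppose that $Y$ lies on every irreducible component of $X$, and let $\pi$ be a transversal projection.
\begin{enumerate}
\item If $T$ is a stratum of a Whitney stratification of $(\C^d,0)$ in which $\Delta$ is a union of strata, then $X$ is Whitney regular along $Y$.
\item If $\pi$ is a generic linear projection, and $X$ is normal or $\Sing X\subset Y$, then $X$ is Whitney regular along $Y$ if and only if $\Delta$ is Whitney regular along $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The closures of the strata are regular along $T$, and so is $\Delta^1$. By Lemma \ref{fibre}, $\pi^{-1}(T)=Y$. By purity, the local branches of $X$ over the complement of $\Delta^1$ are graphs of holomorphic maps. So $\pi_*\Lambda_X$ is the zero section there, and we may assume that $\Delta^1=\{g=0\}$ is not empty.

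Let $L$ be the relative conormal space of $s=g\circ\pi$. It is the closure of the set of $(s(x),x;\theta)$, where $x\in X_{\reg}$, $s(x)\ne0$, and $\theta$ is the sum of a conormal covector of $X$ and a multiple of $d_xs$. It satisfies the hypotheses of Lemma \ref{persist}, and its projection to $T^*\C^N$ contains $\Lambda_X$. At a point of $L$ with $s\neq0$ and $\eta=0$, the covector $(\tau,\xi)$ is a multiple of $dg$, because the branches are graphs. By Lemma \ref{persist}, every covector of $\pi_*\Lambda_X$ over $\Delta^1$ is therefore a limit of multiples of $dg$ at points outside $\Delta^1$.

Any Whitney stratification of $g^{-1}(0)$ satisfies Thom's condition $a_g$ \cite{Pa1}, \cite[Theorem 4.2.1]{BMM}. This says that such a limit is conormal to the stratum through its base point. It therefore satisfies $|\tau|\le C|u||\xi|$. All the discriminants are regular, and Theorem \ref{main} applies.

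(2) Let $X$ be regular. If $X$ is normal, purity shows that every component of $\Delta$ is the image of a hypersurface of critical points meeting $X_{\reg}$, hence a discriminant. If $\Sing X\subset Y$, equimultiplicity shows that $\Sing X$ is empty or equal to $Y$, so every component of $\Delta$ is $T$ or a discriminant. In both cases $\Delta$ is regular by Theorem \ref{main}.

Conversely, let $\Delta$ be regular. Lemma \ref{fibre} gives $\pi^{-1}(T)=Y$. The part of $\Lambda_X$ over $\Sing X$ has dimension less than $N$. By $(*)$, its non-zero covectors vanishing on the generic kernel of $\pi$ form a set of dimension less than $d$. So every discriminant comes from $X_{\reg}$. There the corank $i$ locus has codimension at least $i^2$, by Kleiman's transversality theorem \cite{Kl}, and only $i=1$ contributes. The discriminants are thus components of $\Delta^1$, and Theorem \ref{main} applies.
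\end{proof}

\section{A single smooth discriminant suffices}

We return to arbitrary coordinates $(t,z)$ with $Y=\{z=0\}$. For a symmetric $n\times n$ matrix $A$ and a $k\times n$ matrix $B$, put
$$Q(z)=\tfrac12\,z\cdot Az,\qquad r_B(t,z)=t+Bz,\qquad F=(r_B,Q):X\to\C^{k+1}.$$
The \emph{discriminant locus} of $F$ is the image of the union of $Y$ and the critical points of $F$ on $X_{\reg}$. We call it smooth if it is a complex submanifold near $0$ for all small representatives of $X$.

\begin{theorem}\label{quadric}
For generic $(A,B)$ the following are equivalent:
\begin{enumerate}
\item $X$ is Whitney regular along $Y$;
\item $F$ is a submersion on $X_{\reg}\setminus Y$ near $0$;
\item the discriminant locus of $F$ is smooth.
\end{enumerate}
\end{theorem}

No irreducibility is assumed here, and $\Sing X$ is arbitrary. The proof uses the space $\cL$ of Step 3 and the two lemmas below. Note that $A\mapsto Az$ is onto $\C^n$ when $z\ne0$, and that $B\mapsto B^{\top}\tau$ is onto $\C^n$ when $\tau\ne0$.

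\begin{lemma}\label{angle}
If $X$ is Whitney regular along $Y$ and $A$ is generic, then over a neighbourhood of $0$
\begin{equation}\label{ang}
|\zeta|+|\lambda||z|\le C\,|\zeta-\lambda Az|\qquad\text{for all }(t,z;\tau,\zeta)\in\Lambda_X,\ \lambda\in\C .
\end{equation}
\end{lemma}

\begin{proof}
Inequality (\ref{w}) passes to $\cL$. So forgetting $\tau$ defines a map with finite fibres from $K=\cL_0\cap\{t=0\}$ to $T^*\C^n$. On $K$ we have $\omega=\zeta\cdot dz$, and Lemma \ref{isotropy} gives $\dim K\le n$. By $(*)$, the set $K\cap\{\zeta=Az,\ z\ne0\}$ is discrete for generic $A$. It is stable under (\ref{action}), so it is empty.

We claim that $|z|\le C|\zeta-Az|$ on $\Lambda_X$. If not, there are points of $\Lambda_X$ with $(t_j,z_j)\to0$, $s_j=|z_j|\neq0$ and $|\zeta_j-Az_j|/s_j\to0$. The points $(s_j,t_j,z_j/s_j;\tau_j/s_j^2,\zeta_j/s_j)$ lie in $\cL$ and are bounded, by (\ref{w}). Any limit point belongs to the set just shown to be empty. This proves the claim.

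By conicity, $|\lambda||z|\le C|\zeta-\lambda Az|$ for all $\lambda$. The bound on $|\zeta|$ follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{critical}
If $X$ is not Whitney regular along $Y$ and $(A,B)$ is generic, there are points $x_j\in X_{\reg}$ tending to $0$ and $\tau_j\ne0$ such that $Q(x_j)\ne0$ and $\tau_j\cdot dr_B+dQ$ is conormal to $X$ at $x_j$.
\end{lemma}

\begin{proof}
The covector $\tau\cdot dr_B+dQ$ has coordinates $(\tau,Az+B^{\top}\tau)$. Consider
$$G=\Lambda_X\cap\{\zeta=Az+B^{\top}\tau,\ \tau\ne0\}.$$
Its components have dimension at least $N-n=k$. By $(*)$, the part of $G$ over $\Sing X\cup Y$ has dimension at most $k-1$. For $z\ne0$ and $\tau\ne0$, the map $(A,B)\mapsto(Az+B^{\top}\tau,Q(z))$ is onto $\C^{n+1}$. So the part of $G$ where $z\ne0$ and $Q=0$ also has dimension at most $k-1$. The points over $X_{\reg}\setminus Q^{-1}(0)$ are therefore dense in $G$, and it suffices to find points of $G$ whose base points tend to $0$.

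Put
$$M=\cL\cap\{\zeta=Az+sB^{\top}\tau\}.$$
Its components have dimension at least $k+1$. Its special fibre is $M_0=\cL_0\cap\{\zeta=Az\}$. The part of $M_0$ with $z\ne0$ has dimension at most $k$ by $(*)$. The part with $z=0$ lies in $\{z=\zeta=0\}=T^*\C^k$, so it has dimension at most $k$ by Lemma \ref{isotropy}. Hence no component of $M$ lies in $\{s=0\}$.

The point $P_0$ of Lemma \ref{bad} belongs to $M_0$. It is thus a limit of points of $M$ with $s\ne0$ and $\tau\ne0$. Their images under $\Psi$ lie in $G$, and their base points tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
Assume (1), and let $x\in X_{\reg}\setminus Y$ be a critical point of $F$ near $0$. There is $(\tau,\lambda)\ne0$ such that $(\tau,\zeta)$ is conormal to $X$ at $x$, where $\zeta=B^{\top}\tau+\lambda Az$. By (\ref{w}) and (\ref{ang}),
$$|\tau|\le C|z||\zeta|\le C'|z|\,|B^{\top}\tau| .$$
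For small $z$ this forces $\tau=0$. Then (\ref{ang}) gives $\lambda=0$, a contradiction. This proves (2).

If (2) holds, the discriminant locus is $F(Y)=\C^k\times0$ near the origin, so (3) holds.

If (1) fails, the discriminant locus contains both $F(Y)$ and the points $F(x_j)$ of Lemma \ref{critical}. These tend to $0$ and lie outside the hyperplane $\C^k\times0$. By Sard's theorem the locus has measure zero, so it is not a complex submanifold at $0$.
\end{proof}

\section{Topological triviality and quadric sections}

Let $W=X\cap Q^{-1}(0)$, and let $r:(\C^N,0)\to(Y,0)$ be a holomorphic retraction. Write $X_0$ and $W_0$ for the fibres of $r$ over $0$ in $X$ and $W$.

\begin{definition}
The pair $(X,W)$ is \textbf{topologically trivial over $r$} if there is a germ of homeomorphism $h:X\to X_0\times Y$ that maps $W$ onto $W_0\times Y$ and has $r$ as its second component.
\end{definition}

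Topological triviality of $X$ alone does not imply Whitney regularity \cite{BS}. One quadric section makes up the difference.

\begin{theorem}\label{topological}
Let $Q$ be generic. If $(X,W)$ is topologically trivial over some holomorphic retraction, then $X$ is Whitney regular along $Y$. When $\Sing X\subset Y$ the converse holds, for every retraction.
\end{theorem}

We use three facts about perverse sheaves. Let $j:X\setminus W\to X$ be the inclusion, and let $\cP=Rj_*\mathrm{IC}_{X\setminus W}$, with complex coefficients.
\begin{enumerate}
\item[(i)] The intersection complex is a topological invariant, compatible with products by manifolds \cite{GM}.
\item[(ii)] Let $\Lambda_Q$ be the closure of the set of covectors, at points of $X_{\reg}\setminus W$, that are sums of a conormal covector and a multiple of $dQ$. The support of the characteristic cycle of $\cP$ contains the part of $\Lambda_Q$ over $W$ \cite[Theorem 3.4.2]{BMM}.
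\item[(iii)] If $f$ is holomorphic, $f(0)=0$, and $d_0f$ lies in the support of the characteristic cycle of $\cP$, then $0$ lies in the support of the vanishing cycles $\phi_f\cP$ \cite[Proposition 2.6]{Mas}. No isolatedness is required.
\end{enumerate}

\begin{proof}
Suppose that $X$ is not regular. By Fubini's theorem, for generic $A$ the conclusion of Lemma \ref{critical} holds for a dense set of matrices $B$. For such a $B$, the covector $\tau_j\cdot dr_B/|\tau_j|$ at $x_j$ lies in $\Lambda_Q$. Passing to the limit, we find a unit vector $\tau$ with
$$(0;\tau,B^{\top}\tau)\in\Lambda_Q .$$
The existence of such a $\tau$ is a closed condition on $B$, so it holds for every $B$. Given a retraction $r$, take the matrix $B$ with $d_0r=d_0r_B$, and put $f=\tau\cdot r$. By (ii) and (iii), $\phi_f\cP$ is not zero near $0$.

Suppose now that $(X,W)$ is trivial over $r$. By (i), $h$ identifies $\cP$ with the pull-back to $X_0\times Y$ of a complex on $X_0$. It also identifies $f$ with a non-zero linear form on the factor $Y$. Vanishing cycles depend only on these topological data, so $\phi_f\cP=0$ near $0$. This contradiction proves the first assertion.

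Conversely, let $X$ be regular with $\Sing X\subset Y$. By (\ref{ang}), $Q$ is a submersion on $X\setminus Y$. Hence $W\setminus Y$ is smooth, and its conormal covectors are the $(\tau,\zeta-\lambda Az)$ with $(\tau,\zeta)$ conormal to $X$. By (\ref{w}) and (\ref{ang}) they satisfy $|\tau|\le C|z||\zeta-\lambda Az|$. So $\{X\setminus W,\ W\setminus Y,\ Y\}$ is a Whitney stratification near $0$, and the Thom--Mather isotopy theorem \cite{Mat} gives the trivialization.
\end{proof}

\begin{remark}
The converse needs a hypothesis on $\Sing X$, because regularity of the top stratum does not control the others. The surface $y(y-x^2(x-t))=0$ is a union of two smooth surfaces containing the $t$-axis, so it is regular along that axis. It is not topologically trivial, since its sheets also meet along $\{y=0,\ x=t\}$.
\end{remark}

\section{The hypotheses cannot be removed}

\begin{example}[Transversality at the origin is not enough]
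The surface parametrized by $(a,s)\mapsto(a,s^3,s^5,as^2)$ is not regular along its singular locus $Y=\{s=0\}$ \cite[Section 4]{FSS}. The projection $\pi=(a,s^3)$ is transversal at $0$, satisfies $\pi^{-1}(T)=Y$, and has no discriminant outside $T$. At the other points of $Y$ its degree is $3$, whereas the multiplicity is $2$.
\end{example}

\begin{example}[The condition $\pi^{-1}(T)=Y$ is needed in general]
Let $X\subset\C^3$ be the swallowtail, the irreducible surface of points $(a,b,c)$ for which $w^4+aw^2+bw+c$ has a multiple root $w$. Its conormal direction is $w^2da+w\,db+dc$, which tends to $dc$ at the origin. A generic projection therefore has no discriminants. However, $X$ is not regular along the smooth curve $Y=\{b=0,\ 4c=a^2\}$, because its multiplicity is $3$ at $0$ and $2$ at the other points of $Y$.
\end{example}

\begin{example}[Discriminants of higher codimension are needed]
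Let $X\subset\C^5$ be the threefold
$$v_1^2=y(y-x),\qquad v_2^2=\bigl(y-x^2(x-t)\bigr)(y+x).$$
Its singular locus is the $t$-axis $Y$. The projection $\pi=(t,x,y)$ is transversal, since $|v_i|\le C|(x,y)|$. Its discriminant locus is a union of four smooth surfaces containing $T$, so it is regular along $T$. But $d\pi$ has corank two over $\{y=0,\ x=t\ne0\}$. The line $\{y=0,\ x=t\}$ is therefore a discriminant not containing $T$, and $X$ is not regular by Theorem \ref{main}. Thus Theorem \ref{classical}(2) does not extend to all transversal projections.
\end{example}

\begin{example}[The quadratic form cannot be replaced by a linear one]\label{umbrella}
Let $X\subset\C^5$ be the image of $(s,a,b)\mapsto(s^2,a,b,sa,sb)$. It is an irreducible threefold whose singular locus is the first axis $Y$. A generic linear map to $\C^2$ pulls back to a submersion on $(\C^3,0)$. It has no critical point on $X\setminus Y$, so its discriminant locus is a line. Yet at the points $(0,a,0,0,0)$ with $a\ne0$, the tangent space is spanned by the second, third and fourth coordinate vectors. Even condition $(a)$ fails.
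\end{example}

\begin{example}[The quadratic form must be generic]
The hypersurface $z^5+ty^6z+y^7x+x^{15}=0$ is not regular along the $t$-axis \cite{BS}. Both its equation and the non-degenerate form $Q=xz+y^2$ are homogeneous for the weights $(1,2,3)$ on $(x,y,z)$. The Euler vector field is tangent to the fibres of $t$ and sends $Q$ to $4Q$. All critical points of $(t,Q)$ therefore lie in $\{Q=0\}$, and the discriminant locus is smooth.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{BGR} A. Bengu\c s-Lasnier, T. Gaffney and A. Rangachev, \emph{The complete intersection discrepancy of a curve II: Families of curves}, arXiv:2310.16558.

\bibitem{BGG} J. Brian\c con, A. Galligo and M. Granger, \emph{D\'eformations \'equisinguli\`eres des germes de courbes gauches r\'eduites}, M\'em. Soc. Math. France 1 (1980).

\bibitem{BMM} J. Brian\c con, Ph. Maisonobe and M. Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994).

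\bibitem{BS} J. Brian\c con and J.-P. Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris 280 (1975).

\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{DHOST} J. Draisma, E. Horobe\c t, G. Ottaviani, B. Sturmfels and R. Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. 16 (2016).

\bibitem{FSS} J. Fern\'andez de Bobadilla, J. Snoussi and M. Spivakovsky, \emph{Equisingularity in one parameter families of generically reduced curves}, arXiv:1405.6760.

\bibitem{GK} T. Gaffney and S. Kleiman, \emph{Specialization of integral dependence for modules}, Invent. Math. 137 (1999).

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem{Gr} G.-M. Greuel, \emph{Equisingular and equinormalizable deformations of isolated non-normal singularities}, arXiv:1702.05505.

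\bibitem{Hi} H. Hironaka, \emph{Normal cones in analytic Whitney stratifications}, Publ. Math. IH\'ES 36 (1969).

\bibitem{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem{LT1} L\^e D. T. and B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney II}, Proc. Sympos. Pure Math. 40, Part 2 (1983).

\bibitem{LT2} L\^e D. T. and B. Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. 63 (1988).

\bibitem{Mas} D. Massey, \emph{A little microlocal Morse theory}, Math. Ann. 321 (2001); arXiv:math/0006185.

\bibitem{Mat} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc. 49 (2012).

\bibitem{MS} L. Migliorini and V. Shende, \emph{Higher discriminants and the topology of algebraic maps}, arXiv:1307.4059.

\bibitem{Pa1} A. Parusi\'nski, \emph{Limits of tangent spaces to fibres and the $w_f$ condition}, Duke Math. J. 72 (1993).

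\bibitem{Pa2} A. Parusi\'nski, \emph{Algebro-geometric equisingularity of Zariski}, arXiv:2010.08927.

\bibitem{PP} A. Parusi\'nski and L. P\u aunescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. 309 (2017).

\bibitem{Sa} C. Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985).

\bibitem{SS} O. N. Silva and J. Snoussi, \emph{Whitney equisingularity in families of generically reduced curves}, arXiv:1809.03630.

\bibitem{Sp} J.-P. Speder, \emph{\'Equisingularit\'e et conditions de Whitney}, Amer. J. Math. 97 (1975).

\bibitem{St} J. Stutz, \emph{Analytic sets as branched coverings}, Trans. Amer. Math. Soc. 166 (1972).

\bibitem{Te} B. Teissier, \emph{Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, Lecture Notes in Math. 961, Springer, 1982.

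\bibitem{Tr} D. Trotman, \emph{Geometric versions of Whitney regularity for smooth stratifications}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).

\bibitem{Za} O. Zariski, \emph{On equimultiple subvarieties of algebroid hypersurfaces}, Proc. Nat. Acad. Sci. USA 72 (1975).

\end{thebibliography}
\end{document}
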